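\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\shb}{\mathcal{B}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\shp}{\mathcal{P}}
\newcommand{\stka}{\mathsf{A}}
\newcommand{\shendo}{\mathcal{E}nd}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Holomorphic quantization algebras]{On holomorphic quantization algebras of complex contact manifolds}
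\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polesello proved that formal quantization algebras on a complex contact manifold have the same classification as quantization algebroids when the negative powers of the contact line bundle have no first and second cohomology. He conjectured that this remains true for holomorphic quantizations. We disprove the conjecture: uniqueness fails in each odd dimension $\geq3$, and existence in each odd dimension $\geq 7$. We also prove it for Stein manifolds, compact K\"ahler manifolds and projective cotangent bundles. This classifies the holomorphic quantization algebras on all Stein contact manifolds and, in dimension $\geq5$, on all manifolds of the other two classes.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the convergence of quantizations of complex contact manifolds by sheaves of algebras.

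Let $Y$ be a complex contact manifold with contact line bundle $\shl$. Each Darboux chart of $Y$ carries the ring $\E$ of microdifferential operators of~\cite{SKK}, whose symbols obey a factorial growth condition. A holomorphic quantization algebra, or $\E$-algebra, is a sheaf of algebras locally isomorphic to this ring. Without the growth condition one speaks of formal algebras.

Kashiwara~\cite{Ka} showed that the local rings can always be glued into a stack. Polesello~\cite{Po} classified the stacks of this kind with trivialized graded, called $(\E,\sigma)$-algebroids, by the group $H^1(Y;\Omega_Y^{1,cl}(0))$. Here $\Omega_Y^{1,cl}(0)$ is the sheaf of closed $1$-forms of degree $0$ on the symplectification. (See~\cite{DP} for algebroids with arbitrary graded.) Since an algebra defines an algebroid, there is a map
\begin{equation}\label{eq:plus}
(\cdot)^+\colon\{\E\text{-algebras}\}_Y\longrightarrow\{(\E,\sigma)\text{-algebroids}\}_Y\simeq H^1(Y;\Omega_Y^{1,cl}(0)).
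\end{equation}
Consider the conditions
\begin{equation}\tag{$\mathrm H_q$}
H^q(Y;\shl^{-k})=0\quad\text{for all }k\geq1.
\end{equation}
By~\cite[Theorem 5.3]{Po}, the formal analogue of~\eqref{eq:plus} is surjective under $(\mathrm H_2)$, and bijective under $(\mathrm H_1)$ and $(\mathrm H_2)$. Formal algebras on projective cotangent bundles had been classified earlier by Boutet de Monvel~\cite{BM}. In the footnote preceding that theorem, Polesello conjectures that the criterion is also valid for holomorphic algebras. The formal proof proceeds order by order and gives no control on growth. The closest holomorphic result known to us is the surjectivity of~\eqref{eq:plus} for $Y=P^*M$ with $\dim M\geq2$~\cite[Proposition 5.1]{Po}.

We show that both halves of the conjecture are false. There are contact manifolds satisfying $(\mathrm H_q)$ for every $q$ on which~\eqref{eq:plus} has an uncountable fibre, in each odd dimension $\geq3$ (Theorem~\ref{th:noninj}). There are also such manifolds on which~\eqref{eq:plus} is not surjective, in each odd dimension $\geq7$ (Theorem~\ref{th:nonsurj}).

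We also show that the conjecture is true on the main classes of contact manifolds, where $(\mathrm H_2)$ need not be assumed. The map~\eqref{eq:plus} is bijective for every Stein manifold (Theorem~\ref{th:Stein}). For every compact K\"ahler manifold and every $P^*M$ it is surjective, and it is bijective under $(\mathrm H_1)$, which is automatic in dimension $\geq5$ and for Fano threefolds (Theorem~\ref{th:Kahler}). Moreover, on a compact manifold whose canonical bundle is not pseudo-effective, every formal isomorphism between $\E$-algebras converges (Theorem~\ref{th:unique}).

Our counterexamples are not compact. We do not decide the conjecture for general compact non-K\"ahler manifolds, nor its existence half in dimensions $3$ and $5$.

The estimates on symbols follow the methods of Boutet de Monvel--Kr\'ee~\cite{BK} and Sj\"ostrand~\cite{Sj}. They are combined with H\"ormander's $L^2$ estimates and with the bump method of Andreotti--Grauert~\cite{AG}, which we apply to the rate of growth of a symbol. The convergence of formal sections is an analogue of the formal principle for submanifolds with $1$-positive normal bundle~\cite{CG}. The counterexamples use small divisors on flat bundles over elliptic curves, as in Arnold~\cite{Ar}. They also use the amplification of small divisors by Jordan blocks, observed by Yoccoz~\cite{Yo} for germs of maps, and approximation by resonant data, which goes back to Cremer~\cite{Cr}.

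\medskip
Section~\ref{se:recall} recalls the results of~\cite{Po} that we use, and Section~\ref{se:est} contains the local estimates. Stein manifolds are treated in Section~\ref{se:Stein}, and cotangent bundles and compact manifolds in Section~\ref{se:pos}. The counterexamples are constructed in Section~\ref{se:counter}.

\medskip\noindent
{\bf Notation and conventions.}
The manifold $Y$ is connected, of dimension $2n+1$. We write $\shl^k$ for $\shl^{\otimes k}$, $U_{ij}$ for $U_i\cap U_j$, and $\ad(a)$ for conjugation by $a$. The letter $C$ denotes positive constants which may change from line to line. \emph{H\"ormander's estimate} is the following case of~\cite[Theorem 4.4.2]{Ho}. Let $V\subset\C^N$ be bounded and pseudoconvex, $\phi$ plurisubharmonic on $V$, and $f$ a $\bar\partial$-closed $(0,1)$-form in $L^2(V,e^{-\phi})$. Then $f=\bar\partial w$ with $\|w\|\leq C\|f\|$ in that space, where $C$ depends only on $V$.

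\section{Microdifferential algebras and algebroids}\label{se:recall}

We fix the notation for symbols and restate the problem in terms of torsors and gerbes. The references are~\cite{SKK} and~\cite{Po}.

\subsection{$\E$-algebras}
Let $(x,t;\xi,\tau)$ be the coordinates on $T^*(\C^n\times\C)$. A \emph{chart} is an open set $D\subset Y$ with a contact embedding into $\{\tau\neq0\}\subset P^*\C^{n+1}$. It has coordinates $z=(x,t,p)$, where $p=\xi/\tau$, and $\tau$ is a frame of $\shl$. A formal operator of order $\leq0$, that is, a section of $F_0\widehat\E$, is a series $P=\sum_{k\geq0}P_k$ with $P_k\in\shl^{-k}$. It is \emph{holomorphic}, that is, a section of $F_0\E$, if locally $|P_k|\leq C^{k+1}k!$. The product is
\begin{equation}\label{eq:Leibniz}
PQ=\sum_{\alpha\in\N^{n+1}}\frac1{\alpha!}\,\partial_{\xi,\tau}^\alpha P\;\partial_{x,t}^\alpha Q .
\end{equation}

An $\E$-algebra $\sha$ is filtered, with graded $\O_Y^{hom}=\bigoplus_m\shl^m$, and isomorphisms of $\E$-algebras respect these data~\cite[Lemma 3.1]{Po}. Put $\sha_1=1+F_{-1}\sha$, and denote completions by a hat. By~\cite[Lemma 3.5]{Po} there is an exact sequence
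\begin{equation}\label{eq:aut}
1\to\sha_1\xrightarrow{\ad}\mathcal Aut(\sha)\xrightarrow{s}\Omega_Y^{1,cl}(0)\to0,
\end{equation}
and likewise for $\widehat\sha$. If $P$ is invertible, possibly of complex order, then $s(\ad P)$ is the logarithmic differential of its principal symbol.

An $\sha_1$-torsor $\shp$ defines a filtered right $\sha$-module $\shm$, locally free of rank one. The torsor consists of the sections of $F_0\shm$ with symbol $1$, so it is also a torsor under the additive group $F_{-1}\shm$. A \emph{chart of $\shp$} is a chart of $Y$ together with an isomorphism $\sha\simeq\E$ and a section of $\shp$ over it. It identifies $\shm$ with $\E$. Two such identifications differ by a \emph{transition map}
\[
\Psi(Q)=A\,\varphi(Q),
\]
where $A\in\E_1$ and $\varphi$ is an isomorphism between the rings $\E$ of two charts.

\subsection{$(\E,\sigma)$-algebroids}
Such an algebroid is a filtered $\C$-stack $\stka$, locally equivalent to the stack $\E^+$ of locally free modules of rank one, with a graded equivalence $\nu\colon\Gr\stka\to(\O_Y^{hom})^+$. Equivalences are required to be compatible with $\nu$~\cite[Definition 4.3]{Po}.

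A \emph{framed object} is an object $L$ of $\stka$ with an isomorphism $\nu(L)\simeq\O_Y^{hom}$ of degree $0$. Framed objects, with the isomorphisms of order $0$ and symbol $1$, form a gerbe $\stka_1$. Its formal analogue is denoted by $\widehat\stka_1$. A global framed object $L$ gives an equivalence $\shendo(L)^+\approx\stka$, and the canonical object of $\sha^+$ is framed. Therefore:
\begin{itemize}
\item $\stka$ is in the image of~\eqref{eq:plus} if and only if $\stka_1$ has a global object;
\item the fibre of~\eqref{eq:plus} through $\sha$ consists of the twists of $\sha$ by $\sha_1$-torsors.
\end{itemize}
The proof of~\cite[Theorem 5.3]{Po} gives the following statement.

\begin{theorem}[Polesello]\label{th:formal}
Under $(\mathrm H_2)$, each gerbe $\widehat\stka_1$ has a global object. Under $(\mathrm H_1)$, each $\widehat\sha_1$-torsor is trivial.
\end{theorem}

\section{Estimates on symbols}\label{se:est}

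We estimate transition maps and products. Fix a smooth Hermitian metric on $\shl$, and a Riemannian metric on $Y$, with balls $B(y,d)$.

\subsection{Transition maps}

\begin{lemma}\label{le:trans}
Let $\Psi$ be a transition map defined near a compact set $K$, and let $\eta>0$. There is $C$ such that, for $y\in K$, $0<d\leq1/C$ and $Q\in F_0\widehat\E(B(y,d))$,
\[
\frac{|(\Psi Q)_l(y)|}{l!}\leq\sum_{k\leq l}(Cd^{-2})^{l-k}e^{\eta k}\sup_{B(y,d)}\frac{|Q_k|}{k!}.
\]
\end{lemma}

\begin{proof}
Let $(z,\tau)$ and $(\tilde z,\tilde\tau)$ refer to the two charts. By linearity we may take $Q=q(z)\tau^{-k}$. Since $\Psi$ preserves principal symbols, we may assume $j=l-k\geq1$. Write $q=\sum q_\beta(z-z(y))^\beta$, and put $Z_a=\varphi(z_a-z_a(y))$ and $H=\varphi(\tau^{-1})$. We claim that
\begin{equation}\label{eq:Taylor}
(\Psi Q)_l(y)=\sum_{|\beta|\leq2j}q_\beta\,(AZ^\beta H^k)_l(y),
\end{equation}
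where the factors of $Z^\beta$ corresponding to $x,t$ come first.

Let $W^m$ be the space of operators $P$ of order $\leq0$ such that each $P_a$ vanishes at $y$ to order $\geq m-2a$. By~\eqref{eq:Leibniz}, $W^mW^{m'}\subset W^{m+m'}$. Also $Z_a\in W^1$ and $H\in W^2$. Left multiplication by $x,t$ and right multiplication by $p,\tau^{-1}$ are pointwise operations on symbols. Hence $\Psi$ sends the Taylor remainder of $Q$ into $W^{2j+1+2k}=W^{2l+1}$. This proves~\eqref{eq:Taylor}.

Put $G=H\tilde\tau$ and $G^{(i)}=\tilde\tau^{-i}G\tilde\tau^{i}$, so that $H^k=G^{(0)}\cdots G^{(k-1)}\tilde\tau^{-k}$. We must estimate the $j$-th coefficient of a product of at most $1+2j+k$ operators $F$, chosen among $A$, the $Z_a$ and the $G^{(i)}$ with $i<k$. The symbol of $G^{(i)}$ is $\sum_m\binom{-i}{m}(\partial_{\tilde t}^mG)\tilde\tau^{-m}$, and $m!\,|\binom{-i}m|\leq l^m$ for $m\leq j$. Thus, on a fixed neighbourhood of $K$, all the factors satisfy $|F_0|\leq C$ and $|F_a|\leq(Cl)^a$ for $1\leq a\leq j$.

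Left multiplication by $F$ has the form $\sum_m\tilde\tau^{-m}F^{[m]}$, where
\[
F^{[m]}=\sum_{a+|\alpha|=m}\frac1{\alpha!}\bigl(\partial^\alpha_{\tilde\xi,\tilde\tau}F_a\bigr)\big|_{\tilde\tau=1}\,\partial^\alpha_{\tilde x,\tilde t}.
\]
Choose $r>0$ such that $|G_0|\leq e^\eta|G_0(y)|$ on $B(y,r)$ for all $y\in K$. For $1\leq m\leq j$, Cauchy's inequalities bound $F^{[m]}$ by $(Cl)^m$ in supremum norms, provided the radius of the ball is decreased by $mr/j$. The $j$-th coefficient of our product is a sum of at most $\binom{k+3j}{j}$ compositions of operators $F^{[m]}$ applied to $1$, with the indices $m$ adding up to $j$. Since $|G_0|$ is bounded below, its value at $y$ is at most
\[
\binom{k+3j}{j}(Cl)^je^{\eta k}|G_0(y)|^k\leq C^je^{2\eta k}\frac{l!}{k!}\,|G_0(y)|^k.
\]
Here we used $\binom{k+3j}j\leq\eta^{-j}(1+\eta)^{k+3j}$ and $l^j\leq e^jl!/k!$.

Finally $G_0=\tilde\tau/\tau$, and for small $d$ one has
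\[
|q_\beta|\,|\tau^{-k}(y)|\leq(C/d)^{|\beta|}e^{\eta k}\sup_{B(y,d)}|Q_k|.
\]
Inserting these bounds in~\eqref{eq:Taylor} gives the assertion with $3\eta$ in place of $\eta$.
\end{proof}

For $\eps>0$ and an integer $\Lambda\geq1$, set
\[
\|P\|_{K,\eps}=\sum_{k\leq\Lambda}\frac{\eps^k}{k!}\sup_K|P_k|.
\]
All constants below, and all smallness conditions on $\eps$, are independent of $\Lambda$. If $U$ is a neighbourhood of the compact set $K$, Lemma~\ref{le:trans} gives, for small $\eps$,
\begin{equation}\label{eq:trans}
\|\Psi Q\|_{K,e^{-\eta}\eps}\leq2\|Q\|_{U,\eps}.
\end{equation}

\subsection{Products}
Let $V$ be a relatively compact open subset of a chart $D$. For some $d_0>0$ put $d=\min(1,\dist(\cdot,\partial V)/d_0)$, using the Euclidean distance. Set
\[
[Q]_{U,\eps}=\sum_{k\leq\Lambda}\frac{\eps^k}{k!}\|d^kQ_k\|_{L^2(U\cap V)}.
\]

\begin{lemma}\label{le:prod}
Let $U\Subset U'\Subset D$. For small $\eps$, all $P\in F_0\widehat\E(U')$ and $Q\in F_0\widehat\E(U'\cap V)$ satisfy
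$[PQ]_{U,\eps}\leq2\|P\|_{U',\eps}[Q]_{U',\eps}$.
\end{lemma}

\begin{proof}
Let $|\alpha|=m\geq1$, and let $c>0$ be small. On a polydisc of radius $cm/(a+m)$, the $a$-th power of a smooth positive function varies by a factor at most $C^m$. Since $((a+m)/m)^m\leq\binom{a+m}m$, Cauchy's inequalities give
\[
\sup_U\frac{|\partial^\alpha_{\xi,\tau}P_a|}{\alpha!}\leq C^m\binom{a+m}m\sup_{U'}|P_a|.
\]
Next, estimate $\partial_{x,t}^\alpha Q_b$ at $z$ by the quadratic mean of $Q_b$ on the ball of radius $\rho(z)=c\,d(z)m/(b+m)$. On this ball $d^b$ and the metric of $\shl^{-b}$ vary by a factor at most $C^m$, and $\rho$ varies by a factor at most $2$. Integration in $z$ and Fubini's theorem give
\[
\|d^{b+m}\partial^\alpha_{x,t}Q_b\|_{L^2(U\cap V)}\leq C^m\frac{(b+m)!}{b!}\|d^bQ_b\|_{L^2(U'\cap V)}.
\]
As $(a+m)!\,(b+m)!\leq m!\,(a+b+m)!$, the terms of~\eqref{eq:Leibniz} with $|\alpha|=m$ contribute at most $(C\eps)^m\|P\|_{U',\eps}[Q]_{U',\eps}$. The same holds for $m=0$, and we sum over $m$.
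\end{proof}

\begin{corollary}\label{co:prod}
Assume that the metric of $\shl$ has semipositive curvature. Let $U\Subset D$ be a neighbourhood of a compact set $K$. For small $\eps$,
\[
\|PQ\|_{K,\eps}\leq C\|P\|_{U,\eps}\|Q\|_{U,\eps},\qquad
\|P^{-1}-1\|_{K,\eps}\leq C\|P-1\|_{U,\eps},
\]
the second inequality for $P\in\widehat\E_1$ with $\|P-1\|_{U,\eps}\leq1/4$.
\end{corollary}

\begin{proof}
Take $K\subset V\Subset U$ with $d=1$ near $K$. The squared norm of a section of $\shl^{-k}$ is plurisubharmonic, so $\|\cdot\|_{K,\eps}\leq C[\,\cdot\,]_{V,\eps}$. Apply Lemma~\ref{le:prod} to $PQ$ and to $P^{-1}-1=-(P-1)P^{-1}$.
\end{proof}

\section{$\E$-algebras on Stein manifolds}\label{se:Stein}

We first prove uniqueness, which is a linear problem, and then deduce existence.

\begin{proposition}\label{pr:Stein}
If $Y$ is Stein and $\sha$ is an $\E$-algebra on $Y$, every $\sha_1$-torsor $\shp$ is trivial.
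\end{proposition}

\begin{proof}
\emph{First step: norms.}
Choose a locally finite family of balls $B_\nu''\Subset B'_\nu\Subset B_\nu$ ($\nu\geq1$), each relatively compact in a chart of $\shp$, such that the $B''_\nu$ cover $Y$. Choose a locally finite cover $\{U_i\}$ so fine that $U_i\Subset B'_\nu$ whenever $U_i$ meets $B''_\nu$.

Write a germ $Q$ of $F_{-1}\shm$ at $y\in B_\nu$ as $\sum_{k\geq1}q_k\tau^{-k}$ in the $\nu$-th chart. For $w\geq0$ put
\[
|Q|^\nu_{y,w}=\sup_{k,\beta}\frac{|\partial^\beta q_k(y)|}{k!\,\beta!}e^{-(2k+|\beta|)w},\qquad
|Q|_{y,w}=\max_{\nu:\,y\in B_\nu}|Q|^\nu_{y,w}.
\]
There are constants $C_\nu$ such that, for $y\in B_\nu$,
\begin{equation}\label{eq:germ}
|Q|_{y,w+1}\leq\tfrac12|Q|_{y,w},\qquad|Q|_{y,w+C_\nu}\leq|Q|^\nu_{y,w}.
\end{equation}
The first inequality holds because $k\geq1$. For the second, the Taylor series of the $q_k$ converge on $B(y,2d)$ with $d=e^{-w}/C$. By Lemma~\ref{le:trans}, the $l$-th coefficient in any other chart is at most $C^ll!\,e^{2lw}|Q|^\nu_{y,w}$ on $B(y,d)$. Cauchy's inequalities then apply.

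\emph{Second step: weights.}
Let $\phi_0$ be a smooth strictly plurisubharmonic exhaustion of $Y$. Choose nonnegative functions $\chi_\nu\in C_c^\infty(B''_\nu)$ with $\sum\chi_\nu>0$, and nonnegative $\tilde\chi_\nu\in C_c^\infty(B_\nu)$ equal to a constant $\eta_\nu>0$ on $B'_\nu$. Put
\[
\phi_\nu=\phi_0+\sum_{\mu\leq\nu}(\tilde\chi_\mu-\chi_\mu)\qquad(1\leq\nu\leq\infty).
\]
Scaling down first the $\chi_\nu$ and then the $\tilde\chi_\nu$, we arrange that all $\phi_\nu$ are plurisubharmonic, that $|\phi_\nu-\phi_0|\leq1$, and that $\phi_\infty<\phi_0$.

Let $\kappa\geq0$ be a convex increasing function on $[\min\phi_0-1,\infty)$. We shall impose lower bounds on $\kappa$ and $\kappa'$, finitely many on each bounded interval, so they can all be met. The first requirement is $\kappa(\phi_\infty)+1\leq\kappa(\phi_0)$. A family of sections $e_i\in\shp(U_i)$ will be called \emph{$(M,\nu)$-bounded} if
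\[
|e_i-e_j|_{y,\kappa(\phi_\nu(y))}\leq M\qquad\text{for all }i,j\text{ and }y\in U_{ij}.
\]
Start with sections defined near the $\overline U_i$. For $\kappa$ large they are $(1,0)$-bounded.

\emph{Third step: one bump.}
Let $(e_i)$ be $(M,\nu-1)$-bounded. In the $\nu$-th chart, split the $k$-th coefficient of the cocycle $e_i-e_j$ over $B_\nu$, using a partition of unity and H\"ormander's estimate. This gives holomorphic functions $g_{i,k}$ on $U_i\cap B_\nu$ with
\[
\|g_{i,k}e^{-2k\kappa(\phi_{\nu-1})}\|_{L^2}\leq C_\nu Mk!,
\]
where $C_\nu$ is independent of $k$ and $\kappa$. The operators $g_i=\sum g_{i,k}\tau^{-k}$ are thus holomorphic, and $e=e_i-g_i$ is a section of $\shp$ on $B_\nu$.

There is $r_\nu>0$ such that, for each $y\in B'_\nu$, the ball $B(y,r_\nu)$ lies in some $U_j\cap B_\nu$, and $\phi_{\nu-1}$ oscillates on it by at most $\eta_\nu/2$. Cauchy's inequalities and~\eqref{eq:germ} give $|g_j|_{y,w}\leq M$ for
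\[
w=\kappa(\phi_{\nu-1}(y)+\eta_\nu/2)+C_\nu,
\]
with a new $C_\nu$ independent of $\kappa$. We require $\kappa'$ to be so large that $w+1\leq\kappa(\phi_{\nu-1}(y)+\eta_\nu)$. Since $e_i-e=(e_i-e_j)+g_j$, we obtain
\begin{equation}\label{eq:bump}
|e_i-e|_{y,\kappa(\phi_{\nu-1}(y)+\eta_\nu)}\leq M\qquad(y\in U_i\cap B'_\nu).
\end{equation}

Replace $e_i$ by $e$ whenever $U_i$ meets $B''_\nu$. The new family is $(M,\nu)$-bounded. Indeed, its differences vanish on $B_\nu''$. On $B'_\nu\setminus B''_\nu$ we have $\phi_\nu=\phi_{\nu-1}+\eta_\nu$, and~\eqref{eq:bump} applies. Outside $B_\nu'$ nothing has changed, and $\phi_\nu\geq\phi_{\nu-1}$.

\emph{Fourth step: iteration.}
Perform the third step for $\nu=1,2,\dots$. Each $e_i$ is changed finitely many times. An $(M,0)$-bounded family becomes $(M,\infty)$-bounded, hence $(M/2,0)$-bounded. Repeat the whole procedure indefinitely. By~\eqref{eq:bump}, the successive changes of $e_i$ are summable for $|\cdot|_{y,w_i}$, uniformly on $U_i$, for a fixed $w_i$. The limits are holomorphic and agree on overlaps. They form a global section of $\shp$.
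\end{proof}

\begin{theorem}\label{th:Stein}
If $Y$ is Stein, the map~\eqref{eq:plus} is bijective.
\end{theorem}

\begin{proof}
Injectivity follows from Proposition~\ref{pr:Stein}. Given $\stka$, there are Stein open sets $\emptyset=Y_0\subset Y_1\subset\cdots$ with union $Y$, such that $Y_\nu\setminus Y_{\nu-1}$ lies in a ball $B_\nu$ on which $\stka_1$ has an object. To construct them, let $\phi$ be a strictly plurisubharmonic exhaustion. Pass from $\{\phi<a\}$ to $\{\phi<a+\delta\}$ through the sets $\{\phi-\delta(\chi_1+\dots+\chi_j)<a\}$, where the $\chi_j$ form a fine partition of unity near $\{\phi\leq a+1\}$. The number $\delta>0$ can be chosen uniformly for bounded $a$.

An object on $Y_{\nu-1}$ and an object on $B_\nu$ are isomorphic on the Stein set $Y_{\nu-1}\cap B_\nu$, by Proposition~\ref{pr:Stein}. So every object on $Y_{\nu-1}$ extends to $Y_\nu$, and $\stka_1$ has a global object.
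\end{proof}

\section{$\E$-algebras on $P^*M$ and on compact manifolds}\label{se:pos}

In this section the improvement of the estimates comes from the positivity of $\shl$, through the maximum principle.

\subsection{Convergence of formal sections}

\begin{proposition}\label{pr:formal}
Let $\pi\colon Y\to S$ be a proper holomorphic submersion, where $S$ may be a point. Assume that $\shl$ has a metric whose curvature, restricted to the fibres, has a positive eigenvalue at each point. Then, for every $\sha_1$-torsor $\shp$, each global section of $\widehat\shp$ is a section of $\shp$.
\end{proposition}

\begin{proof}
We work over $X=\pi^{-1}(\mathbb B)$, where $\mathbb B\Subset S$ is the unit ball of a coordinate system. Put $\rho=1-|\pi|$, or $\rho=1$ if $S$ is a point. Cover $\overline X$ by finitely many sets $U_i^0$, with $U_i^0\Subset U_i\Subset D_i$ and $D_i$ relatively compact in a chart of $\shp$. We can do so in such a way that, for some $\delta>0$, every section $f$ of $\shl^{-k}$ on $D_i$ satisfies
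\begin{equation}\label{eq:max}
|f(y)|\leq e^{-\delta k}\sup\{|f(y')|;\ y'\in D_i,\ \pi(y')=\pi(y)\}\qquad(y\in U_i).
\end{equation}
This is the mean value inequality for $\log|f|$ on a small disc of the fibre, centred at $y$, along which the curvature is positive.

Let a section of $\widehat\shp$ have the expression $\sum u^i_k$ in the $i$-th chart. Set
\[
m_k=\max_i\sup_{U_i\cap X}(\eps\rho^2)^k|u^i_k|/k!<\infty.
\]
Put $\eta=\delta/4$. A point $y'\in D_i\cap X$ lies in some $U_j^0$. Apply Lemma~\ref{le:trans} with $d=c\rho(y')$, where $c$ is so small that $B(y',d)\subset U_j\cap X$ and $\rho\geq e^{-\eta}\rho(y')$ on this ball. Together with~\eqref{eq:max}, this gives
\[
m_l\leq e^{-\delta l}\sum_{k\leq l}(C\eps)^{l-k}e^{3\eta k}m_k\leq2e^{-\eta l}\max_{k\leq l}m_k
\]
for small $\eps$. Hence the sequence $(m_l)$ is bounded.
\end{proof}

\begin{theorem}\label{th:unique}
Assume that $Y=P^*M$ with $\dim M\geq2$, or that $Y$ is compact and its canonical bundle is not pseudo-effective. Then every isomorphism $\widehat\sha\to\widehat\shb$ between completions of $\E$-algebras maps $\sha$ onto $\shb$. Under $(\mathrm H_1)$, the map~\eqref{eq:plus} is injective.
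\end{theorem}

\begin{proof}
Proposition~\ref{pr:formal} applies to $P^*M\to M$. In the compact case the canonical bundle is $\shl^{-n-1}$. By~\cite[Theorem 1.5]{Ya}, a line bundle on a compact complex manifold whose dual is not pseudo-effective has a metric with a positive curvature eigenvalue at each point. So the proposition applies with $S$ a point.

The second assertion now follows from Theorem~\ref{th:formal}. For the first, let $\psi$ be the given isomorphism. By~\eqref{eq:aut}, the local isomorphisms $\varphi\colon\sha\to\shb$ with $s(\psi\varphi^{-1})=0$ form a $\shb_1$-torsor, and $\psi$ is a section of its completion.
\end{proof}

\subsection{Fano manifolds}
We need a factorization lemma on a shell, with no loss in $\eps$. Here $|z|$ is the maximum norm, after a translation of the coordinates.

\begin{lemma}\label{le:shell}
Let $D$ be a chart of dimension $\geq3$, and give $\shl|_D$ a metric having a holomorphic frame of norm $1$. Let $\Pi=\{|z|<R\}\Subset D$ and $\Omega=\{r<|z|<R\}$. Let finitely many open sets $U_j\Subset D$ cover $\overline\Omega$, and let $K_j\subset U_j\cap\Omega$ be compact. There is $C$ such that the following holds for all $\eps\leq1/C$ and $k_0\geq1$. If $a_j\in1+F_{-k_0}\widehat\E(U_j)$ and
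\[
\mu=\max_{j,l}\|a_j^{-1}a_l-1\|_{U_{jl},\eps}\leq1/C,
\]
then there is $g\in1+F_{-k_0}\widehat\E(\Pi)$ with $\|a_j^{-1}g-1\|_{K_j,\eps}\leq C\mu$ for all $j$.
\end{lemma}

\begin{proof}
\emph{First step.}
Let $V\subset\Omega$ be pseudoconvex, and put $c_{jl}=a_j^{-1}a_l$. Choose $U''_j\Subset U'_j\Subset U_j$, and a partition of unity near $\overline\Omega$ supported in the $U_j''$. We solve $u_j=c_{jl}u_l$ order by order, with $u_j\in\widehat\E_1(U_j\cap V)$. At order $k$ the equation is
\[
u_{j,k}-u_{l,k}=f_{jl,k},\qquad f_{jl,k}=\bigl((c_{jl}-1)u_l\bigr)_k.
\]
The right-hand side is an additive cocycle determined by the previous orders. Take $u_{j,k}=0$ for $0<k<k_0$, and any solution for $k>\Lambda$. In the remaining cases use the partition of unity and H\"ormander's estimate with the plurisubharmonic weight $-2k\log d$. This gives
\[
\|d^ku_{j,k}\|_{L^2(U'_j\cap V)}\leq C\sum_{i,l}\|d^kf_{il,k}\|_{L^2(U'_i\cap U''_l\cap V)}.
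\]
Since $U'_i\cap U''_l\Subset U_i\cap U'_l$, Lemma~\ref{le:prod} yields
\[
\max_j\,[u_j-1]_{U'_j,\eps}\leq C\mu\max_j\,[u_j]_{U'_j,\eps},
\]
all terms being finite by induction on the order. For small $\mu$, the left-hand side is therefore $O(\mu)$. Put $g_V=a_ju_j$, a section over $V$. Taking the $U'_j$ large and $d_0$ small, we get $\|a_j^{-1}g_V-1\|=O(\mu)$ on any prescribed compact subsets of the $U_j\cap V$.

\emph{Second step.}
Apply this to the sets $V_b=\Pi\cap\{|z_b|>r\}$, which cover $\Omega$, and write $g_b=g_{V_b}$. By Corollary~\ref{co:prod}, $\|g_b^{-1}g_1-1\|=O(\mu)$ on prescribed compact subsets of $V_1\cap V_b$.

Express coefficients in the unit frame, and let $\pi_-$ take the part with negative powers of $z_1$ in a Laurent series. Order by order, we find $g\in1+F_{-k_0}\widehat\E(\Pi)$ such that $v=g_1^{-1}g$ satisfies $\pi_-v=v-1$. The operator $g_2^{-1}g=(g_2^{-1}g_1)v$ is defined on $V_2$, so it is killed by $\pi_-$. Hence
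\[
v-1=-\pi_-\bigl((g_2^{-1}g_1-1)v\bigr).
\]
Use the norm $[\,\cdot\,]$ of a large Reinhardt domain $W\Subset V_1\cap V_2$. The map $\pi_-$ does not increase it, since it is an orthogonal projection on each coefficient. Lemma~\ref{le:prod} gives $[v-1]\leq C\mu[v]$, and so $[v-1]=O(\mu)$.

By the maximum principle in $z_2$, $\|v-1\|=O(\mu)$ on prescribed compact subsets of $V_1$. The same bound follows for $g_b^{-1}g=(g_b^{-1}g_1)v$ in $V_1\cap V_b$, and then in $V_b$ by the maximum principle in $z_1$. Finally, $a_j^{-1}g=(a_j^{-1}g_b)(g_b^{-1}g)$.
\end{proof}

\begin{proposition}\label{pr:Fano}
If $Y$ is Fano of dimension $\geq3$, the map~\eqref{eq:plus} is surjective.
\end{proposition}

\begin{proof}
The bundle $\shl$ is ample, so $(\mathrm H_2)$ holds by Kodaira's theorem. Given $\stka$, Theorem~\ref{th:formal} provides a global object $L$ of $\widehat\stka_1$. We shall find cocycles for $L$ whose first $\Lambda$ coefficients obey bounds independent of $\Lambda$.

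\emph{First step: geometry.}
Give $\shl$ a metric $h$ of positive curvature, and give $Y$ the associated K\"ahler metric, suitably normalized. Each $y\in Y$ is the centre of a ball of fixed radius on which $\shl$ has a frame $\tau_y$ with
\[
\psi_y:=-\log|\tau_y|_h=\dist(y,\cdot)^2+O(\dist(y,\cdot)^3),
\]
uniformly in $y$. Let $h_y$ be the metric for which $|\tau_y|=1$. On $\shl^{-k}$ we have $|\cdot|_h=e^{k\psi_y}|\cdot|_{h_y}$. We may assume that this ball lies in a Stein chart $D_y$, taken from a finite family, carrying a framed object $L_y$ with $\shendo(L_y)=\E$. Let $z_y$ be the coordinates translated to vanish at $y$. Then $|z_y|$ is uniformly comparable to $\dist(y,\cdot)$.

Fix a large constant $N$ and put
\[
\Pi_y=\{|z_y|<N^2r\},\quad\Omega_y=\Pi_y\cap\{|z_y|>r\},\quad\Sigma_y=\{|z_y|=Nr\}.
\]
Let $\eta$ be a small fixed multiple of $r^2$. For small $r$, the following hold whenever $\dist(y,y')\leq10r^2$:
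\begin{itemize}
\item[(a)] $\Sigma_y\subset\Omega_{y'}$ and $B(y,5r^2)\subset\{|z_y|\leq Nr\}\subset\Pi_{y'}$;
\item[(b)] $\psi_y\geq5\eta$ within distance $10r^2$ of $\Omega_y$;
\item[(c)] $|\psi_y-\psi_{y'}|\leq\eta$ on $\Pi_y$, and $|\psi_y|\leq\eta$ on $B(y,5r^2)$.
\end{itemize}
Fix such an $r$. Choose finitely many points $y_i$ such that the balls $U_i^1$ cover $Y$, where $U_i^m=B(y_i,mr^2)$. From now on we write the index $i$ for $y_i$.

\emph{Second step: presentations.}
Let $k_0$ be an integer, to be chosen later. There are formal isomorphisms $a_i^0\colon L_i\to L$ on $D_i$, by Theorem~\ref{th:formal}. There are holomorphic isomorphisms $e_{ij}\colon L_j\to L_i$ on $D_{ij}$, by Proposition~\ref{pr:Stein}. Multiplying the latter by finite symbols, we arrange that $e_{ij}\equiv(a_i^0)^{-1}a_j^0$ modulo $F_{-k_0}$.

A \emph{presentation} is a family of formal isomorphisms $a_i\colon L_i\to L$ on $U_i^5$ with $a_i\equiv a_i^0$ modulo $F_{-k_0}$. Put $b_{ij}=a_i^{-1}a_je_{ij}^{-1}\in1+F_{-k_0}\widehat\E$. The \emph{$\eps$-size} of the presentation is
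\[
\max_{i,j}\|b_{ij}-1\|_{U_i^4\cap U_j^4,\eps},
\]
computed in the $i$-th chart with the metric $h$.

We claim that there are $\mu_0,C_0>0$, independent of $k_0$ and $\Lambda$, with the following property. For small $\eps$, a presentation of $\eps$-size $\mu\leq\mu_0$ yields one of $e^\eta\eps$-size at most $C_0(\mu+o(1))$. Here $o(1)$ tends to $0$ with $\eps$. This term and the threshold for $\eps$ may depend on $k_0$, but not on $\Lambda$.

\emph{Third step: proof of the claim.}
Call a quantity \emph{small} if it is at most $C(\mu+o(1))$, with $C$ independent of $k_0$ and $\Lambda$. For a fixed holomorphic $A\in\E_1$, the norm $\|A-1\|$ on a compact set is $o(1)$.

Fix $i$, and consider the $j$ such that $U_j^1$ meets $\overline\Omega_i$. The operators $\tilde a_j=(a_i^0)^{-1}a_je_{ij}^{-1}$ satisfy
\[
\tilde a_j^{-1}\tilde a_l=(e_{ij}b_{jl}e_{ij}^{-1})(e_{ij}e_{jl}e_{il}^{-1}).
\]
By~\eqref{eq:trans} and Corollary~\ref{co:prod}, $\|\tilde a_j^{-1}\tilde a_l-1\|$ is small on $U^3_j\cap U^3_l$ for the pair $(h,e^{-\eta}\eps)$. By (b), it is small for $(h_i,e^{4\eta}\eps)$. Lemma~\ref{le:shell} now gives $a_i'=a_i^0g$ on $\Pi_i$ such that, with $u_{ji}=e_{ij}a_j^{-1}a_i'$, the norm $\|u_{ji}-1\|$ is small for $(h_i,e^{4\eta}\eps)$. This holds on the intersection of $\overline{U_j^2}$ with a compact subset of $\Omega_i$. By (a), we can take this subset to be a neighbourhood of all $\Sigma_l$ with $\dist(y_i,y_l)\leq10r^2$.

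For such a pair $i,l$, we have near $\Sigma_i\cap\overline{U_j^1}$
\[
b'_{il}=(a_i')^{-1}a_l'e_{il}^{-1}=u_{ji}^{-1}\,(e_{ij}e_{lj}^{-1}e_{il}^{-1})\,(e_{il}u_{jl}e_{il}^{-1}).
\]
By (c), \eqref{eq:trans} and Corollary~\ref{co:prod}, $\|b'_{il}-1\|$ is small on $\Sigma_i$ for $(h_i,e^{2\eta}\eps)$. By (a) and the maximum principle, it is small on $U_i^4$. By (c), it is small there for $(h,e^\eta\eps)$. This proves the claim.

\emph{Fourth step: conclusion.}
Choose $k_0$ with $C_0e^{-\eta k_0}\leq1/4$. Since $b'_{il}-1\in F_{-k_0}\widehat\E$, there is $\eps_0>0$ such that, for $\eps\leq\eps_0$, a presentation of $\eps$-size $\leq\mu_0$ yields one of $\eps$-size $\leq\mu_0/2$.

Let $m(\eps)$ be the infimum of the $\eps$-sizes of all presentations. It tends to $0$ with $\eps$. It is continuous, since $m(\eps)\leq m(\theta\eps)\leq\theta^\Lambda m(\eps)$ for $\theta\geq1$. On $(0,\eps_0]$ it takes no value in $(\mu_0/2,\mu_0)$. Hence $m(\eps_0)\leq\mu_0/2$ for every $\Lambda$.

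For each $\Lambda$, choose a presentation of $\eps_0$-size $\leq\mu_0$. By Montel's theorem, along a subsequence every coefficient of every $b_{ij}$ converges on $U_i^4\cap U_j^4$. The limits $b_{ij}^\infty$ satisfy $|(b^\infty_{ij})_k|\leq\mu_0k!\,\eps_0^{-k}$ for $k\geq1$, so they are holomorphic. The cocycle identity for the $b_{ij}e_{ij}$ passes to the limit order by order. Thus the isomorphisms $b_{ij}^\infty e_{ij}$ glue the $L_i$ into a global object of $\stka_1$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{th:Kahler}
Let $Y$ be compact K\"ahler, or let $Y=P^*M$ for an arbitrary complex manifold $M$. Then~\eqref{eq:plus} is surjective, and it is bijective under $(\mathrm H_1)$. In particular
\[
\{\E\text{-algebras}\}_Y\simeq H^1(Y;\Omega_Y^{1,cl}(0))
\]
if $\dim Y\geq5$, or if $Y$ is a Fano threefold.
\end{theorem}

\begin{proof}
A Riemann surface is a union of two Stein open sets, so surjectivity in dimension $1$ follows from Theorem~\ref{th:Stein} and Proposition~\ref{pr:Stein}. In this dimension $\shl^{-1}$ is the canonical bundle. Thus $(\mathrm H_1)$ forces $Y$ to be noncompact, hence Stein.

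Let $\dim Y\geq3$. A projective contact manifold is Fano or of the form $P^*M$, by~\cite{KPSW,De}. A nonprojective compact K\"ahler contact manifold is of the form $P^*M$ with $\shl=\O(1)$, by~\cite[Theorem 1.1]{Li}. The contact structure on $P^*M$ may be taken to be the standard one. Indeed, as $H^0(\mathbb P^n;\Omega^1(1))=0$, the contact form comes from an endomorphism of $T^*M$, which is invertible because the form has no zeros.

Surjectivity follows from Proposition~\ref{pr:Fano} in the Fano case, and from~\cite[Proposition 5.1]{Po} for $P^*M$. Injectivity under $(\mathrm H_1)$ follows from Theorem~\ref{th:unique}. Condition $(\mathrm H_1)$ holds in the Fano case by Kodaira's theorem. It holds on $P^*M$ for $n\geq2$, since $H^q(\mathbb P^n;\O(-k))=0$ for $q\leq1$ and $k\geq1$.
\end{proof}

The classifying groups were computed in~\cite[Corollary 4.7 and Proposition 4.11]{Po}. We obtain:

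\begin{corollary}
For $\dim M\geq3$, the holomorphic $\E$-algebras on $P^*M$ are classified by $H^1(M;\Omega_M^{1,cl})$. A contact Fano manifold of dimension $\geq3$ with $b_2=1$ carries exactly one holomorphic $\E$-algebra, up to isomorphism.
\end{corollary}

\section{Counterexamples}\label{se:counter}

Both examples are quotients of the Stein manifold $Z=\{\tau\neq0\}\subset P^*M$, where $M$ is a product of copies of $\C/2\pi i\Z$ and $\C$, by a group of affine transformations of $M$. Such transformations act on $\E_Z$ by substitution in the symbols; we denote a transformation and its pull-back by the same letter. Since $Z$ is Stein, the cohomology of $\shl^{-k}$ on the quotient is the group cohomology of $\Gamma(Z;\shl^{-k})$. We put $\hbar=\tau^{-1}$.

\subsection{Failure of uniqueness}

\begin{theorem}\label{th:noninj}
In each odd dimension $\geq3$ there is a contact manifold satisfying $(\mathrm H_q)$ for all $q$, and carrying pairwise non-isomorphic $\E$-algebras $\sha_c$, $c\in\C$, which define equivalent $(\E,\sigma)$-algebroids.
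\end{theorem}

\begin{proof}
Let $\lambda=e^{2\pi i\sqrt2}$, so that $|\lambda^j-1|\geq1/(Cj)$ for $j\geq1$. On $M=(\C/2\pi i\Z)\times\C^{n-1}\times\C$ consider
\[
T(x_1,x',t)=(x_1+1,x',\lambda t),
\]
and let $Y=Z/\langle T\rangle$. The monomial $e^{mx_1}x'^\gamma p^\beta t^l\hbar^k$ is an eigenvector of $T$, with eigenvalue $e^m\lambda^{|\beta|+l+k}$. Hence $T-1$ is bijective on $\Gamma(Z;\shl^{-k})$ for $k\geq1$, and $(\mathrm H_q)$ holds for all $q$.

Choose an infinite set $J$ of positive integers such that $\lambda^j=e^{-y_j}$ with $y_j\to0$ along $J$. The function
\[
f(p_1)=\sum_{j\in J}|y_j|^{j/2}p_1^{j-1}
\]
is entire. Put
\[
P_c=e^{c\hbar f(p_1)}\in\E_1(Z),\qquad g_0=\ad(e^{-x_1})\circ T,\qquad g_c=\ad(P_c)\circ g_0.
\]
Descent along $g_c$ defines an $\E$-algebra $\sha_c$ on $Y$. It is the twist of $\sha_0$ by the torsor with multiplier $P_c$, so $\sha_c^+\approx\sha_0^+$.

An isomorphism $\sha_{c'}\to\sha_c$ is an automorphism $\Phi$ of $\E_Z$ with $\Phi g_{c'}=g_c\Phi$. The closed form $s(\Phi)$ is then $T$-invariant. By the list of eigenvalues, it equals $a\,d\tau/\tau+b\,dx_1+d\phi(x')$ with $a,b\in\C$. The automorphism $\Phi_0=\ad(\tau^ae^{bx_1+\phi(x')})$ commutes with $g_0$. By~\eqref{eq:aut}, $\Phi=\ad(U)\Phi_0$ with $U\in\E_1(Z)$, and
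\begin{equation}\label{eq:U}
U\,\Phi_0(P_{c'})=P_c\,g_0(U).
\end{equation}
This equation has at most one solution in $\widehat\E_1(Z)$, because the leading term of the difference of two solutions is a $T$-invariant section of some $\shl^{-k}$.

Symbols in $p_1,\hbar$ multiply commutatively. On those which are homogeneous of degree $j$, $g_0$ acts as $\lambda^je^{\hbar\partial}$ and $\Phi_0$ acts as $e^{-b\hbar\partial}$, where $\partial=\partial/\partial p_1$. The solution of~\eqref{eq:U} is therefore $U=e^u$, with
\[
u=\sum_{j\in J}|y_j|^{j/2}R_j(\hbar\partial)\,\hbar p_1^{j-1},\qquad R_j(y)=\frac{c-c'e^{-by}}{1-e^{y-y_j}}.
\]
The coefficient of each power of $\hbar$ in $u$ is entire, since $|y_j|\geq1/(Cj)$.

For large $j\in J$, the function $R_j(y)-(c-c'e^{-by_j})/(y_j-y)$ is holomorphic and uniformly bounded on $|y|\leq1$. So the coefficient of $\hbar^j$ in $u|_{p_1=0}$ is
\[
(j-1)!\,|y_j|^{j/2}\bigl((c-c'e^{-by_j})\,y_j^{-j}+O(1)\bigr).
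\]
If $c\neq c'$, this is not $O(C^jj!)$ for any $C$. On the other hand, $U|_{p_1=0}$ is a power series with constant term $1$ and coefficients $O(C^jj!)$, and this Gevrey class is stable under the logarithm. Hence $c=c'$.
\end{proof}

By Theorem~\ref{th:formal}, all the $\sha_c$ have isomorphic completions. By Theorem~\ref{th:Kahler}, there is no such example in dimension $1$.

\subsection{Failure of existence}
Let $n\geq3$ and $M=(\C/2\pi i\Z)^{n-1}\times\C\times\C$. Write $u=x_n$ and $v=p_n$, and let $x,p$ now denote the first $n-1$ components. For $\theta_1,\theta_2\in\mathbb R$, put $\lambda_j=e^{2\pi i\theta_j}$. Define commuting transformations by
\[
T_1\colon(x_1,u,t)\mapsto(x_1+1,\lambda_1u,\lambda_1t),\qquad T_2\colon(x_2,t)\mapsto(x_2+1,\lambda_2t),
\]
the other coordinates of $M$ being fixed. Let $Y=Z/\langle T_1,T_2\rangle$, and let $\E_Y$ be the algebra obtained from $\E_Z$ by descent.

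Give $u$ the bidegree $(1,0)$, give $v$ the bidegree $(0,1)$, and give $p,t,\hbar$ the bidegree $(1,1)$. The product~\eqref{eq:Leibniz} respects this grading. On $e^{m\cdot x}$ times a monomial of bidegree $(b,c)$, the operators $T_1$ and $T_2$ act by $e^{m_1}\lambda_1^b$ and $e^{m_2}\lambda_2^c$. Suppose that
\begin{equation}\label{eq:dioph}
|\lambda_1^b-1|+|\lambda_2^c-1|\geq10^{-(b+c)}\qquad\text{for all }b,c\geq1.
\end{equation}
For $k\geq1$, sorting the monomials splits $\Gamma(Z;\shl^{-k})$ into two invariant summands, with $T_1-1$ bijective on one and $T_2-1$ bijective on the other. Thus~\eqref{eq:dioph} implies $(\mathrm H_q)$ for all $q$.

Let $f_1(u)$ and $f_2(v)$ be entire functions vanishing at $0$. The multipliers $e^{f_1},e^{f_2}$ define a line bundle $\shn$ on $Y$. Its quantization leads to the equations
\begin{equation}\label{eq:P}
P_1\,T_1(P_2)=P_2\,T_2(P_1),\qquad\sigma_0(P_1)=e^{f_1},\quad\sigma_0(P_2)=e^{f_2}
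\end{equation}
for two operators $P_1,P_2$ of order $0$, where $\sigma_0$ is the principal symbol.

Let $W\subset Z$ be the set where $|\operatorname{Re}x_j|<5$ for all $j$ and the remaining coordinates have modulus $<1$. An \emph{$N$-solution} is a pair of operators on $W$, with $k$-th coefficients bounded by $N^{k+1}k!$, which satisfies~\eqref{eq:P} wherever it makes sense. By Montel's theorem, the data $(\theta_1,\theta_2,f_1,f_2)$ admitting an $N$-solution form a closed subset of $\mathbb R^2\times\O(\C)^2$.

\begin{lemma}\label{le:resonant}
Fix $N$ and polynomials $f_1,f_2$ vanishing at $0$, with $\deg f_1=b\geq1$. The following holds for all large $c$. If $\lambda_2$ is a primitive $c$-th root of unity, $\lambda_1$ is not a root of unity, and $|\lambda_1^b-1|\leq2^{-c}$, then $(\theta_1,\theta_2,f_1,f_2+v^c/c!)$ has no $N$-solution.
\end{lemma}

\begin{proof}
Take Taylor series in $u,v,p,t,\hbar$. Work modulo the ideal spanned by the monomials of first degree $>bc$ or second degree $>c$. To $e^{m\cdot x}$ times a monomial of total degree $\ell$, in which $\hbar$ has exponent $k$, give the weight
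\[
e^{3|m|}(1+|m|/c)^{c-k}c^{-3k-2\ell},\qquad|m|=\textstyle\sum_j|m_j|.
\]
Let $\|\cdot\|$ be the corresponding weighted $\ell^1$ norm.

Consider~\eqref{eq:Leibniz} for two monomials whose product survives in the quotient, with frequencies $m$ and $m'$. Each derivative of the left factor contributes a factor at most $c$. Each derivative of the right factor contributes at most $bc(1+|m'|/c)$. Each pair of derivatives raises $k$ by one. Hence, for large $c$,
\[
\|PQ\|\leq e^{(n+1)b/c}\|P\|\,\|Q\|\leq2\|P\|\,\|Q\|.
\]

Suppose that $(P_1,P_2)$ is an $N$-solution. The parts of second degree $0$ of $P_1$ and $P_2$ are $e^{f_1}$ and $1$. Cauchy's inequalities give $\|P_2-1\|=O(c^{-2})$. Let $\pi$ be the projection onto the second degrees $1,\dots,c-1$. On its image, $T_2^{-1}-1$ has an inverse of norm $\leq c$. By the contraction principle there is $X=\pi X$, with $\|X\|=O(1/c)$, such that
\[
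(T_2^{-1}-1)X=\pi\bigl((P_2-1)(1+X)\bigr).
\]
This equation shows that $G=1+T_2^{-1}X$ also has finite norm. Put $P_j'=G^{-1}P_jT_j(G)$. Then $P'_2=1+B$, where $B$ is the part of second degree $c$ of $(P_2-1)(1+X)$. In particular
\begin{equation}\label{eq:B}
\|B\|\leq1.
\end{equation}
In first degree $0$ the algebra is commutative, and $G$ depends only on $v$. There
\[
B=f_2+v^c/c!+(T_2-1)\log G.
\]
Since $T_2v^c=v^c$ and $c>\deg f_2$, the part of $B$ of first degree $0$ is $v^c/c!$.

The identity $P_1'T_1(P_2')=P_2'T_2(P_1')$ holds for $|\operatorname{Re}x_j|<1$. In second degrees $<c$ it says that $P'_1$ is $T_2$-invariant. Hence $P_1'=e^{f_1}+A$, with $A$ of second degree $c$. In that degree it says
\[
A+e^{f_1}T_1(B)=Be^{f_1}+T_2(A).
\]
Take the components of frequency $m=0$. The terms in $A$ cancel, and we get $e^{f_1}T_1(B^0)=B^0e^{f_1}$ for the component $B^0$ of $B$.

Let $F(u)$ be the polynomial with $F(0)=0$ and $F-T_1F=f_1$. Then $e^{-F}B^0e^F$ is $T_1$-invariant, so it has first degree $0$, and therefore equals $v^c/c!$. Thus
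\[
B^0=e^F\,v^c\,e^{-F}/c!,\qquad v=\hbar\,\partial_u .
\]
If $\gamma$ is the leading coefficient of $f_1$, the coefficient of $\hbar^cu^{(b-1)c}$ in $B^0$ is $\bigl(b\gamma/(\lambda_1^b-1)\bigr)^c/c!$. This monomial has bidegree $(bc,c)$ and weight $c^{-(2b+5)c}$. So
\[
\|B\|\geq\bigl(|\gamma|\,2^cc^{-2b-6}\bigr)^c,
\]
which contradicts~\eqref{eq:B} for large $c$.
\end{proof}

\begin{theorem}\label{th:nonsurj}
In each odd dimension $\geq7$ there is a contact manifold satisfying $(\mathrm H_q)$ for all $q$ for which~\eqref{eq:plus} is not surjective.
\end{theorem}

\begin{proof}
For $\theta$ irrational and an integer $w\geq1$, let $Q_\theta(w)$ be the first denominator of a convergent of $\theta$ which exceeds $w$. Then $\dist(b\theta,\Z)\geq1/(2Q_\theta(w))$ for $1\leq b\leq w$. Call $(\theta_1,\theta_2,f_1,f_2)$ \emph{admissible} if the $f_j$ are polynomials vanishing at $0$, the $\theta_j$ are irrational with almost all partial quotients equal to $1$, and
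\begin{equation}\label{eq:Q}
\min\bigl(Q_{\theta_1}(w),Q_{\theta_2}(w)\bigr)\leq10^w\qquad\text{for all }w\geq1.
\end{equation}
Admissible data exist, for instance with both $\theta_j$ equal to the golden ratio. Let $\mathcal X$ be their closure in $\mathbb R^2\times\O(\C)^2$. Every point of $\mathcal X$ satisfies~\eqref{eq:dioph}. We show that, for each $N$, the data with no $N$-solution are dense in $\mathcal X$.

Start from admissible data. Choose a large denominator $b$ of a convergent of $\theta_1$, and add $u^b/b!$ to $f_1$. Choose a much larger denominator $c$ of a convergent of $\theta_2$, and add $v^c/c!$ to $f_2$. Replace the partial quotient of $\theta_1$ following $b$ by $2^{c+3}$, so that $|\lambda_1^b-1|\leq2^{-c}$. Replace the partial quotient of $\theta_2$ following $c$ by an integer $a$. As $a\to\infty$, the new data tend to data covered by Lemma~\ref{le:resonant}. So for large $a$ they have no $N$-solution. They are arbitrarily close to the original data when $b$ is large.

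The new data are still admissible. For $w<b$, nothing has changed in~\eqref{eq:Q}. For $b\leq w<c$, we have $Q_{\theta_2}(w)\leq2w$. For $w\geq c$, we have $Q_{\theta_1}(w)\leq\max(2w,2^{c+4}b)\leq10^w$. This proves the density.

By Baire's theorem, some point of $\mathcal X$ has no $N$-solution for any $N$. For these data, \eqref{eq:P} has no solution in $F_0\E(Z)$.

Let $\stka$ be the stack $\E_Y^+$ with the trivialization of its graded twisted by $\shn^{-1}$. A global framed object of $\stka$ is a filtered $\E_Y$-module $\shm$, locally free of rank one, with an isomorphism $\Gr_0\shm\simeq\shn$. By Proposition~\ref{pr:Stein}, the pull-back of $\shm$ to $Z$ would have a generator $e$ of order $0$ and symbol $1$. The operators defined by $T_j(e)=eP_j$ would then solve~\eqref{eq:P}. Hence $\stka$ is not in the image of~\eqref{eq:plus}.
\end{proof}

\begin{remark}
Theorem~\ref{th:nonsurj} concerns equivalence of $(\E,\sigma)$-algebroids, which is the relation classified in~\cite{Po} and the one produced by the formal criterion. The stack underlying $\stka$ does have global objects, but none of them can be framed. In other words, the line bundle $\shn$ can be quantized to an $\widehat\E_Y$-module but not to an $\E_Y$-module.
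\end{remark}

\end{document}
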